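# The effective action of (2+1)-dimensional QED at finite fermion density: the effect of a nonuniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop effective action of planar Dirac fermions at finite density is expressed through one positive measure, for any smooth periodic static magnetic field. Two sharp bounds follow. A spectral gap $(\mu_1,\mu_2)$ with Hall conductivity $\pm(j+\frac12)e^2/2\pi$, $j\ge1$, obeys $(\mu_2^2-m^2)/(\mu_1^2-m^2)\le 1+1/j$, with equality only for a uniform field. At high density, no field of given maximal strength produces larger de Haas-van Alphen oscillations than a uniform one. Neither bound restricts the period or the gradients of the field.

## I. INTRODUCTION

Planar fermions induce a Chern-Simons (CS) term in the action of the gauge field [1]. At finite density its coefficient becomes a staircase and the free energy oscillates. Kim and Soh [2] obtained both effects from the one-loop action in a uniform field; see also [3]. Those calculations use the exact propagator or the Landau levels. Here we ask what survives when the field has an arbitrary shape.

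For nonuniform fields, the anomalous part of the action is known at finite density [4]. At zero density there are solvable profiles, bounds and slowly varying limits [5]. Magnetic oscillations in random fields have been treated quasiclassically [6]. Rigorous semiclassical estimates of the density require control of derivatives of the field [7], and for smooth systems they relate the oscillations to closed orbits [8]. Recently, Onishi and Fu [9] bounded the gap of a nonrelativistic Chern insulator by its density divided by its Chern number.

We obtain three results for a field with $|eB|\le B_0$.

1. The action, the density and the CS coefficient have the exact representations (7), (8) and (10). The first two give the explicit bounds (9), valid at every chemical potential $\mu>|m|$.
2. The CS coefficient alone limits the relative width of its plateau, Eq. (11). No property of the field enters this bound, and only Landau levels saturate it.
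3. At high density, the field changes the density by at most $(1+o(1))B_0/4\pi$. The oscillating part of the action also stays within its uniform-field range. These are Eqs. (21) and (22). The constants are optimal, and the field may vary on any scale, including the Fermi wavelength.

The starting point is a commutator sum rule, of the kind used in [10], combined with the supersymmetry of the Pauli operator. The third result also uses a multiplier estimate [11], semiclassical measures [12], the superposition principle [13] and one-sided Bohr inequalities [14]. Section II contains the derivations and Section III discusses their scope.

## II. EFFECTIVE ACTION AT FINITE DENSITY IN A NONUNIFORM FIELD

We consider one two-component fermion at zero temperature and absorb $e$ into the potential. The field $B(x)$ is smooth and periodic on some lattice, with mean $\bar B$ and $|B|\le B_0$. We take $\mu>|m|$ and write
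$$E=\mu^2-m^2,\qquad b=2B_0 .$$
With $\Pi=-i\nabla-A$ and $Q=\Pi_1+i\Pi_2$, the Dirac Hamiltonian and the two Pauli operators are
$$D=\begin{pmatrix}m&Q^\dagger\\ Q&-m\end{pmatrix},\qquad H_-=Q^\dagger Q=\Pi^2-B,\qquad H_+=QQ^\dagger=\Pi^2+B. \tag{1}$$

For operators commuting with the magnetic lattice translations, let $\tau$ be the trace per unit area. It is cyclic and faithful. We put $\langle Y,Z\rangle=\tau(Y^\dagger Z)$ and $\|Y\|_2^2=\langle Y,Y\rangle$. The averaged effective Lagrangian is minus the change in the grand potential per unit area:
$$\mathcal L=\lim_{\Lambda\to\infty}\Big[\tfrac12\tau\big(|D-\mu|\,e^{-(D^2-m^2)/\Lambda}\big)-(B=0)\Big]. \tag{2}$$

### A. Sum rule and effective action

Define a positive measure on pairs $\lambda,\lambda'\ge0$ by
$$\rho(I\times J)=4\pi\,\tau\big(1_I(H_-)\,1_J(H_+)\big), \tag{3}$$
and set $\delta=\lambda'-\lambda$. Its marginals $M_-$ and $M_+$ are $4\pi$ times the densities of states of $H_-$ and $H_+$. They agree on $(0,\infty)$, by the polar decomposition of $Q$. Let $M=(M_-+M_+)/2$ and $N(E)=M([0,E])$. At zero field, $N(E)=E$.

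The derivation $\partial Y=\frac i2[Y,x_1-ix_2]$ satisfies $\partial Q=1$, $\partial Q^\dagger=0$ and $\tau(\partial Y)=0$. Duhamel's formula and $H_+Q=QH_-$ give
$$\partial(e^{-tH_+}Q)=e^{-tH_+}-\int_0^t e^{-sH_+}H_-e^{-(t-s)H_-}ds=\frac{d}{dt}\int_0^te^{-sH_+}e^{-(t-s)H_-}ds .$$
The trace of the last integral is therefore independent of $t$. As $t\to0$ it tends to the free value $1/4\pi$, by the Feynman-Kac-Itô formula. Uniqueness of Laplace transforms now yields, for every Borel function $f\ge0$,
$$\int [f]\,d\rho=\int_0^\infty f(x)\,dx,\qquad [f]\equiv\int_0^1f(\lambda+u\delta)\,du. \tag{4}$$

Since $H_+-H_-=2B$, we also have
$$\int_{\lambda\in I}\delta^2d\rho=4\pi\|2B\,1_I(H_-)\|_2^2\le b^2M_-(I), \tag{5}$$
and likewise for $\lambda'\in I$. Hence at least three quarters of the weight with $\lambda\in I$ has $|\delta|\le2b$. Apply (4) to the indicator of an interval $I$ widened by $2b$ on each side. This gives
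$$M_\pm(I)\le 7b\qquad\text{whenever } |I|\le b. \tag{6}$$

Let $d\nu_E=d\rho/|\delta|$, restricted to the pairs with $\min(\lambda,\lambda')\le E<\max(\lambda,\lambda')$. Using (4) with $f=1_{[0,E]}$ and with $f(x)=(E-x)_+$, we find
$$
\begin{aligned}
N(E)-E&=\int\Big(\frac{\lambda+\lambda'}2-E\Big)d\nu_E,\\
R(E)\equiv\int_0^E\big(N(x)-x\big)dx&=\frac12\int(E-\lambda)(\lambda'-E)\,d\nu_E .
\end{aligned}\tag{7}
$$

To bound these, let $d$ be the distance from $E$ to the lower member of a pair. With respect to $d\rho$, the two integrands are at most $1/2$ and $d/2$ in modulus. By (5), the fraction of the weight at distance $d$ that reaches beyond $E$ is at most $\min(1,b^2/d^2)$. Summing with (6) over intervals of length $b$, for both orderings of the pair, gives
$$|N(E)-E|\le7b\Big(1+\frac{\pi^2}6\Big)<19b,\qquad 0\le R(E)\le7b^2\big[2+\ln(1+E/b)\big].$$

Each $\lambda>0$ corresponds to the Dirac energies $\pm\sqrt{\lambda+m^2}$. The zero modes of $H_-$ and $H_+$ have energies $m$ and $-m$, and their densities differ by $\bar B/2\pi$ [15]. Thus (2) equals $-m\bar B/4\pi$ plus the regulated value of
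$$\frac1{4\pi}\int\max\big(\mu,\sqrt{\lambda+m^2}\big)\,(dM-d\lambda).$$
We integrate by parts twice. Terms in which the regulator is differentiated are $O(\Lambda^{-1/2}\ln\Lambda)$, so
$$\boxed{\ \mathcal L=-\frac{m\bar B}{4\pi}+\mathcal L^{\rm even},\qquad \mathcal L^{\rm even}=\frac{R(E)}{8\pi\mu}-\frac1{16\pi}\int_E^\infty\frac{R(x)\,dx}{(x+m^2)^{3/2}}.\ } \tag{8}$$

The fermion density is $n=N(E)/4\pi$. The two terms of $\mathcal L^{\rm even}$ have opposite signs, so for every field and every $\mu>|m|$,
$$\Big|n-\frac{\mu^2-m^2}{4\pi}\Big|\le\frac{19B_0}{2\pi},\qquad |\mathcal L^{\rm even}|\le\frac{7B_0^2}{2\pi\mu}\Big[4+\ln\Big(1+\frac{\mu^2}{2B_0}\Big)\Big]. \tag{9}$$

For uniform $B>0$, $\nu_E$ is a unit mass at $(2jB,\,2(j+1)B)$, where $j=\lfloor E/2B\rfloor$. Then $n=(j+\frac12)B/2\pi$. Between Landau levels this agrees, up to conventions, with the summed Fourier series in Eq. (15) of [2]. The integer values quoted there are the midpoints of its jumps.

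### B. The Chern-Simons coefficient

Suppose that $E$ lies in a spectral gap $(E_1,E_2)$ of $H_\pm$, where $E_i=\mu_i^2-m^2$. Taking $f$ in (4) to be the indicator of the gap shows that $\nu_E$ is a probability measure.

An isolated group of filled bands, with projection $P$, contributes $(e^2/2\pi)\,{\rm Ch}\,P$ to the Hall conductivity. Here ${\rm Ch}\,P$ is the integer [16]
$${\rm Ch}\,P=2\pi i\,\tau\big(P[[x_1,P],[x_2,P]]\big)=4\pi\big(\|P^\perp(\partial P)P\|_2^2-\|P(\partial P)P^\perp\|_2^2\big).$$

Let $P_\pm=1_{[0,E]}(H_\pm)$. Differentiating $[H_-,P_-]=0$ gives $[H_-,\partial P_-]=[P_-,Q^\dagger]$. Up to sign, the matrix elements of $\partial P_-$ across the gap are therefore those of $Q^\dagger$ divided by the energy difference. Their weights are
$$4\pi\|1_J(H_-)Q^\dagger1_I(H_-)\|_2^2=4\pi\tau\big(1_I(H_-)H_+1_J(H_+)\big)=\int_{I\times J}\lambda'\,d\rho .$$
Hence ${\rm Ch}\,P_-=\int(\lambda'/\delta)\,d\nu_E$. The same calculation for $H_+$ gives ${\rm Ch}\,P_+=\int(\lambda/\delta)\,d\nu_E={\rm Ch}\,P_--1$.

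For $m>0$, the filled positive-energy states are the spinors $\big((\sqrt{H_-+m^2}+m)\psi,\ Q\psi\big)$ with $\psi\in{\rm Ran}\,P_-$. Sending $m\to\infty$ at fixed $E$ deforms their projection into $P_-$, so their Chern number is ${\rm Ch}\,P_-$. For $m<0$ it is ${\rm Ch}\,P_+$. The Dirac sea adds $-\frac12{\rm sgn}\,m$ in the regularization (2) [1]. For either sign, and so also in the massless limit, the CS coefficient is
$$\sigma_{xy}=\frac{e^2}{2\pi}\,\sigma,\qquad \sigma=\int\frac{\lambda+\lambda'}{2(\lambda'-\lambda)}\,d\nu_E\ \in\ \mathbb Z+\tfrac12 . \tag{10}$$

The modulus of the integrand increases strictly with $\min(\lambda,\lambda')/\max(\lambda,\lambda')$, and this ratio is at most $E_1/E_2$. Thus $|\sigma|\le(E_2+E_1)/2(E_2-E_1)$. For $|\sigma|=j+\frac12$ with $j\ge1$, this reads
$$\boxed{\ \frac{\mu_2^2-m^2}{\mu_1^2-m^2}\le\frac{j+1}{j}.\ } \tag{11}$$

Landau levels give equality. Conversely, suppose that equality holds with $\sigma>0$; for $\sigma<0$, exchange $H_+$ and $H_-$. Then $\nu_E$ is concentrated at $(E_1,E_2)$. By (3), $P_-^\perp P_+=0$, and $P_--P_+$ is a nonzero projection on whose range $H_-=E_1$ and $H_+=E_2$.

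A nonzero $\psi$ in that range satisfies $2B\psi=(E_2-E_1)\psi$. By unique continuation, this eigenfunction cannot vanish on an open set. Therefore **equality in (11) holds only for a uniform field**.

### C. The de Haas-van Alphen oscillations

A classical particle needs at least one cyclotron period of the field $B_0$ to return to its starting point. We show that the density of states obeys this restriction even when the field has structure at the Fermi wavelength, where it can cause Bragg reflection.

Choose units with $b=1$. Take any sequence of fields with $|B|\le\frac12$, on any lattices, together with energies $E=k^2\to\infty$. Limits refer to this sequence, and no constant $C$ depends on the field. Put
$$h=H_--k^2,\qquad P_K=1_{[-K,K]}(h).$$
By (6), $\tau(P_K)\le CK$ for $K\ge1$. We shall prove that
$$\tau\big(f(h)\big)\to0\quad\text{for}\quad f(x)=\int\hat f(t)e^{-itx}dt,\quad \hat f\in C_c^\infty(0<|t|<2\pi). \tag{12}$$

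**1. Phase-space operators.** Regard an operator $\Phi$ as a kernel $\Phi(x,x')$, on whose first variable other operators act. Set
$$X=\frac{x-x'}{2k},\qquad v=\frac\Pi k,\qquad T_y=e^{iy\cdot v},\qquad U_{\xi,y}=e^{i\xi\cdot X}T_y .$$
Since $e^{i\xi\cdot X}\Phi=e^{i\xi\cdot x/2k}\Phi e^{-i\xi\cdot x/2k}$, the map $U_{\xi,y}$ preserves both $\|\Phi\|_2$ and the operator norm $\|\Phi\|$.

For $a=\int\hat a\,e^{i\xi\cdot X+iy\cdot v}$, with $\hat a$ a measure having all moments, define ${\rm Op}(a)=\int\hat a\,U_{\xi,y}$. The operator $T_y$ is parallel transport over the displacement $y/k$. Products of the $U$'s therefore add their labels, up to phase errors $O(k^{-2})$. Consequently Op respects products and adjoints up to $O(k^{-2})$. Also, $\partial_{y_j}T_y=iT_yv_j+O(|y|k^{-2})$, so ${\rm Op}(s)v_j={\rm Op}(sv_j)+O(k^{-2})$ for Schwartz functions $s(v)$.

Write
$$y^\perp=(y_2,-y_1),\qquad B_y=\int_0^1B(x+uy/k)\,du,\qquad \Delta_yB=B(x+y/k)-B(x).$$
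From $T_yvT_y^\dagger=v+k^{-2}B_yy^\perp$ we obtain
$$[h,U_{\xi,y}]=e^{i\xi\cdot X}\Big(\xi\cdot v-\{y^\perp\!\cdot v,B_y\}+\Delta_yB+\frac{\xi^2-4y^2B_y^2}{4k^2}\Big)T_y . \tag{13}$$

Suppose that $\Phi$ and $h\Phi$ stay bounded, either in $\|\cdot\|_2$ or as ordinary wave functions. Then $(v^2-1)\Phi\to0$. Along subsequences, $\langle\Phi,T_y\Phi\rangle$ converges to the Fourier transform of a positive measure. This measure annihilates every $s(v)(v^2-1)$, so it lives on the unit circle. If $s$ is a Schwartz function equal to 1 on that circle, expanding squared norms and summing over $j$ gives
$$\big(1-{\rm Op}(s)\big)\Phi\to0,\qquad \big(v_j-{\rm Op}(sv_j)\big)\Phi\to0. \tag{14}$$
Applied to arbitrary unit vectors in ${\rm Ran}\,P_K$, this shows that $\|(1-{\rm Op}(s))P_K\|\to0$.

Call a sequence $\Phi$ *tight* if $\|\Phi\|$ and $\|\Phi\|_2$ are bounded and $\|P_K^\perp\Phi\|_2\to0$ uniformly as $K\to\infty$. The operator $v(2+h/k^2)^{-1/2}$ is uniformly bounded. By (13), so is $(2+h/k^2)^{-1/2}hU_{\xi,y}P_L$ for fixed $L,\xi,y$. Hence $\|P_K^\perp U_{\xi,y}P_L\|\le CK^{-1/2}$. It follows that $U_{\xi,y}$ and ${\rm Op}(a)$ preserve tightness.

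**2. States at the Fermi level cannot concentrate.** Let $\psi=P_K\psi$ be normalized, so that $\|(\Pi^2-k^2)\psi\|\le K+\frac12$. Let $r$ be the distance from any fixed point. For $\ell\ge1/k$, put $\phi=\sqrt{r^2+\ell^2}$. With subscripts on $\phi$ denoting derivatives,
$$\tfrac i2\big[\Pi^2,\{\phi_j,\Pi_j\}\big]=2\Pi_i\phi_{ij}\Pi_j-\tfrac12\nabla^4\phi+\{\Pi_2,B\phi_1\}-\{\Pi_1,B\phi_2\}.$$
The left side and the last two terms have expectation values $O_K(k)$. Moreover, $(\phi_{ij})\ge\ell^2/\phi^3$ and $|\nabla^4\phi|\le C/\phi^3$.

Define $Z=\sup_{\ell\ge\ell_0}\ell^{-1}\int_{r<\ell}|\psi|^2$, which is finite. Summing over dyadic annuli, we get for $\ell\ge\ell_0\ge1/k$
$$\ell^{-1}\int_{r<2\ell}|\Pi\psi|^2\le C_Kk+CZ/\ell_0^2 .$$
Let $\chi$ be a cutoff equal to 1 for $r<\ell$ and to 0 for $r>2\ell$. Integration by parts gives
$$k^2\|\chi\psi\|^2\le2\|\chi\Pi\psi\|^2+\|\psi\nabla\chi\|^2+C_K .$$
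Together these imply $k^2Z\le C_Kk+CZ/\ell_0^2$. Choosing $k\ell_0$ to be a large constant absorbs the last term. For every disc of radius $\ell\ge1/k$ we conclude that
$$\|1_{\rm disc}P_K\|^2\le C_K\,\ell/k . \tag{15}$$

**3. Large-angle scattering is negligible.** Choose a radial Schwartz function $\zeta\ge0$, with $\zeta(0)>0$ and Fourier transform supported in the unit disc. For $J\ge1$, average $\zeta(J(v-v'))$ over $|v'|=1$ and normalize the result to equal 1 on the circle. This function $s_J$ has Fourier support in $|y|\le J$ and obeys
$$0\le s_J(v)\le C\big(1+J\big||v|-1\big|\big)^{-2}.$$

Fix $y$, and let $S={\rm Op}(s_J)$, $G=\Delta_yB$ and $Y=SGS$. Each row of the kernel of $Y$ is supported in a disc of radius $2J/k$. We use (14), and then apply (15) row by row:
$$\|P_KGP_K\|_2^2\le\|YP_K\|_2^2+o(1)\le C_KJk^{-2}\|Y\|_2^2+o(1).$$

Now $\|Y\|_2^2=\tau(GS^2GS^2)$, which depends only on the modulus of the kernel of $S^2$. That kernel has range $2J/k$, and its modulus is $k^2\big|(\hat s_J*\hat s_J)(k(x'-x))\big|+O_J(1)$. Plancherel's theorem gives
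$$k^{-2}\|Y\|_2^2=\sum_q|B_q|^2\,\big|e^{iq\cdot y/k}-1\big|^2\int\frac{d^2v}{4\pi^2}\,s_J(v)^2s_J(v+q/k)^2+O_J(k^{-2}),$$
where the Fourier coefficients of the field satisfy $\sum_q|B_q|^2\le\frac14$. Therefore
$$\limsup\|P_KGP_K\|_2^2\le C_K\sup_p\ \big|e^{ip\cdot y}-1\big|^2\,J\!\int s_J(v)^2s_J(v+p)^2\,d^2v .$$

The measures $Js_J^2\,d^2v$ have bounded mass, are rotation invariant, and concentrate on the unit circle as $J\to\infty$. For $|p|\le\epsilon$, the expression in the supremum is $O(\epsilon^2)$. For $|p|\ge\epsilon$, it tends uniformly to zero as $J\to\infty$, because two distinct unit circles meet in at most two points. Hence $\|P_KGP_K\|_2\to0$.

Since $|\langle\Phi,P_KGP_K\Phi'\rangle|\le\|\Phi\|_2\|P_KGP_K\|_2\|\Phi'\|$, any two tight sequences satisfy
$$\langle\Phi,\Delta_yB\,\Phi'\rangle\to0 . \tag{16}$$
Between tight sequences we may thus replace $B_y$ by $B$ and commute $B$ with ${\rm Op}(a)$.

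**4. No early return.** Fix $r_0>0$ and $\chi\in C_c^\infty(|X|<r_0)$ with $\chi(0)=1$. Set
$$\Psi_0=\chi(X)P_K=\int\hat\chi(\xi)\,1_{[-K,K]}(h_\xi)\,d\xi,\qquad \Psi_t=e^{-ith}\Psi_0, \tag{17}$$
where $h_\xi=h-\xi\cdot v+\xi^2/4k^2$. The norms $\|\Psi_t\|$, $\|\Psi_t\|_2$ and $\|h\Psi_t\|_2$ are bounded. Thus $\Psi_t$ is tight and obeys (14).

The functions $W_t(\xi,y)=\langle\Psi_t,U_{\xi,y}\Psi_t\rangle$ are locally equicontinuous. In $t$ this follows from (13), and in $y$ from the bound on $\|v\Psi_t\|_2$. In $\xi$ it follows from
$$\|(e^{i\xi\cdot X}-1)\Psi_t\|_2^2=2\,{\rm Re}\,[W_t(0,0)-W_t(\xi,0)]\le C|\xi|,$$
which is obtained for $|\xi|\le1$ and $0\le t\le2\pi$ by integrating (13) at $y=0$.

By Bochner's theorem, a subsequence of $W_t$ converges to the Fourier transform of a weakly continuous family of positive measures $\gamma_t(dX,dv)$. These measures have constant mass and live on $|v|=1$. The measure $\gamma_0$ lives on $|X|\le r_0$.

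Let $a(t,X,v)$ be a real test function supported in $0<t<2\pi$, and let $\partial_\theta=v_1\partial_{v_2}-v_2\partial_{v_1}$. In the expectation of (13), each factor $v$ can be moved onto one of the two vectors $\Psi_t$ without crossing $B_y$. Applying (14) and then (16), we find
$$\frac d{dt}\langle{\rm Op}(a)\rangle=\big\langle{\rm Op}(\partial_ta+s\,v\cdot\nabla_Xa)\big\rangle-\big\langle2B\,{\rm Op}(s\,\partial_\theta a)\big\rangle+o(1).$$
Expectations are taken in $\Psi_t$. The error is bounded and tends to zero for each $t$.

Factor $c=s\,\partial_\theta a$ as $c_1c_2$, with $c_1=(c^2+\epsilon)^{1/4}$. By (16), the last expectation equals $\langle{\rm Op}(c_1)\Psi_t,\,2B\,{\rm Op}(c_2)\Psi_t\rangle+o(1)$. Use $|2B|\le1$ and the Schwarz inequality, integrate over $t$, and let $\epsilon\to0$:
$$\Big|\iint(\partial_ta+v\cdot\nabla_Xa)\,d\gamma_t\,dt\Big|\le\iint|\partial_\theta a|\,d\gamma_t\,dt .$$
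By the Hahn-Banach theorem, there is a Borel function $w(t,X,v)$ with $|w|\le1$ such that
$$\partial_t\gamma_t+v\cdot\nabla_X\gamma_t+\partial_\theta(w\gamma_t)=0 . \tag{18}$$

The superposition principle [13] states that a weakly continuous, positive, finite solution of a continuity equation with a bounded Borel velocity field is a mixture of absolutely continuous integral curves. Here the curves have unit speed and turn at a rate of at most 1. Schur's classical chord estimate gives, for $0<t<2\pi$,
$$|X(t)-X(0)|\ge\int_0^tv(u)\cdot v(t/2)\,du\ge\int_0^t\cos(u-t/2)\,du=2\sin(t/2).$$
If $2\sin(t/2)>3r_0$, then $\gamma_t$ gives no weight to $|X|\le2r_0$. Inserting a cutoff equal to 1 on the support of $\chi$, we obtain
$$\langle\Psi_0,\Psi_t\rangle\to0 . \tag{19}$$
Every subsequence has a further subsequence with this property, so (19) holds for the whole sequence. Negative times follow by complex conjugation.

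Given $f$ as in (12), choose $r_0$ so that (19) holds on the support of $\hat f$. Then $\langle\Psi_0,f(h)\Psi_0\rangle\to0$ for each $K$. With $g=|f|^{1/2}$, Eqs. (17) and (6) give
$$\|g(h)(1-\Psi_0)\|_2\le K^{-1}\int|\hat\chi(\xi)|\,\|h_\xi g(h)\|_2\,d\xi\le C/K ,$$
where $C$ is independent of $K$. Hence $\limsup|\tau(f(h))|\le C/K$ for every $K$. This proves (12).

**5. The amplitude.** The functions $N(E+x)-E-x$ are uniformly bounded, and become nondecreasing when $x$ is added. A subsequence therefore converges almost everywhere to a bounded function $\Sigma_1(x)$, and $\omega=dx+d\Sigma_1$ is a positive measure. By (6) and (12), the Fourier transform of $\Sigma_1$ vanishes on $0<|t|<2\pi$. Since $\Sigma_1$ is bounded, its component at $t=0$ can only be a constant.

This constant is zero. To see this, fix a smooth even $\eta\ge0$, supported in $[-1,1]$ and with unit integral. Let $F(\lambda)=\int\eta(u)\,1(\lambda\le E+Ku)\,du$. By (4),
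$$\int\eta(u)\big[N(E+Ku)-E-Ku\big]du=\int\Big(\frac{F(\lambda)+F(\lambda')}2-[F]\Big)d\rho .$$
For $|\lambda-E|\le2K$, the integrand on the right is $O(\delta^2/K^2)$. Elsewhere it is bounded by 1 and vanishes unless $|\delta|\ge|\lambda-E|/2$. By (5) and (6), both regions contribute $O(1/K)$.

Thus $\Sigma_1$ has no spectrum in $(-2\pi,2\pi)$. It therefore has successive primitives $\Sigma_2$ and $\Sigma_3$ with the same property, bounded by universal constants.

Let $g_1=\frac12{\rm sgn}\,x$ and $g_2=\frac12|x|$, so that $g_j^{(j)}$ is the delta function. We use the extremal functions of Beurling and Littmann [14]. These are real entire functions $G_j^-\le g_j\le G_j^+$, of exponential type $2\pi$, with
$$\int(G_1^\pm-g_1)=\pm\tfrac12,\qquad\int(G_2^+-g_2)=\tfrac1{24},\qquad\int(G_2^--g_2)=-\tfrac1{12}.$$

The derivative $(G_j^\pm)^{(j)}$ is integrable. Indeed, it equals $\varphi+\varphi^{(j)}*(G_j^\pm-g_j)$ for any Schwartz function $\varphi$ whose transform is 1 near $[-2\pi,2\pi]$. After an arbitrarily small dilation, its spectrum is disjoint from that of $\Sigma_j$. Consequently
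$$(G_j^\pm-g_j)*\omega=\int(G_j^\pm-g_j)-\Sigma_j .$$
The left side has the sign $\pm$, so
$$-\tfrac12\le\Sigma_1\le\tfrac12,\qquad-\tfrac1{12}\le\Sigma_2\le\tfrac1{24}. \tag{20}$$
By monotonicity, every limit point of $N(E)-E$ lies between $\Sigma_1(0-)$ and $\Sigma_1(0+)$, and hence in $[-\frac12,\frac12]$.

To isolate the oscillating part of the action, we subtract its average over about $K$ Landau spacings at fixed $m$:
$$\mathcal L^{\rm osc}(E)=\mathcal L(E)-\int\eta(u)\,\mathcal L(E+Kbu)\,du .$$
Equation (8) gives $d\mathcal L/dE=(N-E)/8\pi\mu$. In our units, therefore,
$$8\pi\mu\,\mathcal L^{\rm osc}\to\Sigma_2(0)-\int\eta(u)\Sigma_2(Ku)\,du .$$
The last integral is $O(1/K)$, because $\Sigma_3$ is bounded.

The sequence of fields was arbitrary, so these limits give uniform bounds. We now restore units. **For every $\epsilon>0$, once $(\mu^2-m^2)/B_0$ exceeds a threshold depending only on $\epsilon$, every smooth periodic field with $|B|\le B_0$ satisfies**
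$$\boxed{\ \Big|n-\frac{\mu^2-m^2}{4\pi}\Big|\le(1+\epsilon)\frac{B_0}{4\pi}.\ } \tag{21}$$
**For $K\ge K_0(\epsilon,\eta)$, and above a threshold depending only on $\epsilon$, $\eta$ and $K$, it also satisfies**
$$\boxed{\ -(1+\epsilon)\frac{B_0^2}{24\pi\mu}\le\mathcal L^{\rm osc}\le(1+\epsilon)\frac{B_0^2}{48\pi\mu}.\ } \tag{22}$$

For uniform $B>0$, let $u$ be the fractional part of $E/2B$. Equations (7) and (8) give
$$n-\frac E{4\pi}=\frac B{2\pi}\Big(\frac12-u\Big),\qquad \mathcal L^{\rm osc}=-\frac{B^2}{4\pi\mu}\Big(u^2-u+\frac16+O(1/K)+o(1)\Big).$$
As $E/B_0\to\infty$, every $u\in[0,1)$ is reached with $B\le B_0$ and $B/B_0\to1$. None of the constants in (21) and (22) can therefore be improved.

## III. DISCUSSION

The two effects found by Kim and Soh in a uniform field are the extreme cases among all periodic magnetic fields. For a given CS coefficient with $j\ge1$, only Landau levels attain the largest relative gap. For example, any gap with $\mu_2^2-m^2>2(\mu_1^2-m^2)$ must have $|\sigma_{xy}|=e^2/4\pi$. For a given maximal field strength, the uniform field also has the largest de Haas-van Alphen amplitude at high density.

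Equations (7) and (10) imply $|\sigma|(E_2-E_1)\le4\pi n$, which is the Onishi-Fu inequality [9] applied to $H_\pm$. The additional ingredient in (11) is that $\nu_E$ has unit mass. This supersymmetric identity removes the density from the bound.

The results hold at one loop and zero temperature, for backgrounds that are static and purely magnetic in the rest frame of the medium. Equation (11) concerns spectral gaps and does not limit plateaus widened by localization. The proof of (21) and (22) gives no rate of convergence, so at moderate density only the explicit bounds (9) apply. We have not determined whether (21) holds with $\epsilon=0$ at every density, or whether the logarithm in (9) is necessary.
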